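# A Short Proof of the Partition Theorem for Pairs of Finite Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jech–Shelah theorem that every finite coloring of the comparable pairs of finite subsets of $\omega_1$ is constant on the pairs from some cofinal set. The same argument applies to every family of finite subsets of $\omega_1$ that is dense under end-extension.

## 1. Introduction

Ramsey theory looks for large sets on which a given coloring is constant. Its basic result is Ramsey's Theorem [4]: if the pairs of natural numbers are colored with finitely many colors, then all pairs from some infinite set have the same color. A set of natural numbers is infinite exactly when it is cofinal, so one may ask whether the theorem holds for other directed sets. Jech [1] asked this for the set $[A]^{<\omega}$ of finite subsets of an infinite set $A$, ordered by inclusion.

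We write $\subset$ for proper inclusion. Suppose that each pair $x\subset y$ in $[A]^{<\omega}$ is given a color $F(x,y)\in\{1,\dots,k\}$. A family $H\subseteq[A]^{<\omega}$ is *cofinal* if each finite subset of $A$ is included in a member of $H$. It is *homogeneous* if $F$ is constant on the pairs $x\subset y$ from $H$.

**Theorem 1** (Jech and Shelah [2]). *Let $|A|=\aleph_1$. For every such coloring $F$ there is a cofinal homogeneous $H\subseteq[A]^{<\omega}$.*

Two earlier results, both recorded in [2], show what happens if $[\omega_1]^{<\omega}$ is replaced by a cofinal subfamily. We state them for $\aleph_1$ and do not use them. For related results under assumptions on the covering number for category, see Matet [3].

**Theorem 2** (Galvin). *Under $\mathrm{MA}(\aleph_1)$, every two-coloring of the comparable pairs from a cofinal $X\subseteq[\omega_1]^{<\omega}$ has a cofinal homogeneous set $H\subseteq X$.*

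**Theorem 3** (Laver). *Under the continuum hypothesis, this fails for some cofinal $X$ and some two-coloring.*

The only previous proof of Theorem 1 that I know is the one in [2]. I take its outer frame from there: build an end-homogeneous set in countable pieces, thinning each new piece by Ramsey's Theorem. The difficulty is to ensure that the construction can always be continued. For this, Jech and Shelah introduce an ordering of pairs (finite set, countable set), a notion of such a pair being good for a partial coloring, and two lemmas producing good pairs. They maintain a second cofinal family of good sets alongside the one being built, and they construct the first piece and the later pieces separately.

The proof below replaces this apparatus by one operation. To obtain a new member, we take an old member, cut off its end, and grow a new end that contains the prescribed ordinals. The new set copies its colors from the old one. What makes this possible is Lemma 2.1, a single minimal choice made before the construction starts. That lemma is a form of the familiar fact that one of finitely many pieces of a tree is somewhere dense, and it takes the place of Lemmas 2.2 and 2.3 of [2]. The only results we quote are Ramsey's Theorem and Zorn's Lemma.

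The proof also shows which subfamilies it can handle. Say that $b$ is an *end-extension* of $a$, written $a\sqsubseteq b$, if $a\subseteq b$ and every element of $b-a$ is greater than every element of $a$. Write $a\sqsubset b$ if also $a\ne b$. A family $X$ is *dense above* $b$ if every end-extension of $b$ has an end-extension in $X$.

**Theorem 4.** *Let $X\subseteq[\omega_1]^{<\omega}$ be dense above cofinally many $b$. Then every finite coloring of the comparable pairs from $X$ has a cofinal homogeneous set $H\subseteq X$.*

## 2. Proof of Theorem 1

We may take $A=\omega_1$. Fix $F$ and let $S=[\omega_1]^{<\omega}$. Lower case letters $a,b,c,e,s,x,y,z$ denote members of $S$. An ordinal is identified with the set of smaller ordinals.

**Lemma 2.1.** *Every $b$ has an end-extension $b^*$ with the following property. If $e\sqsupset b^*$ and $c\sqsupseteq b^*$, then there is $y\sqsupset c$ such that*
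$$F(x,y)=F(x,e)\qquad\text{for all }x\subseteq b .$$

*Proof.* Each $y\sqsupset b$ determines a function $x\mapsto F(x,y)$ on the subsets of $b$, and there are only finitely many such functions. For $c\sqsupseteq b$, let $T(c)$ be the set of those determined by some $y\sqsupset c$. Choose $b^*\sqsupseteq b$ with $|T(b^*)|$ least. If $c\sqsupseteq b^*$, then $T(c)\subseteq T(b^*)$, so $T(c)=T(b^*)$. In particular, $T(c)$ contains the function determined by $e$. ∎

Fix such a $b^*$ for each $b$.

**Definition 2.2.** A family $H\subseteq S$ is *admissible* if:

1. $H$ is empty, or is a cofinal subset of $[\delta]^{<\omega}$ for some infinite ordinal $\delta\le\omega_1$;
2. $H$ is *end-homogeneous*: $F(x,y)=F(x,z)$ whenever $x,y,z\in H$, $x\subset y$ and $x\subset z$;
3. every $e\in H$ has a *base*, that is, a set $b$ such that $b^*\sqsubset e$ and every $x\in H$ with $x\subset e$ is included in $b$.

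By (1), $\bigcup H$ is an ordinal, and every member of $H$ is properly included in another.

The union of a chain of admissible families is admissible. This is clear for (1) and (2). For (3), a set $e$ and its finitely many subsets in the union all belong to one family of the chain, and a base of $e$ in that family is a base in the union. So by Zorn's Lemma there is a maximal admissible family $H$.

Suppose we know that $\bigcup H=\omega_1$, so that $H$ is cofinal in $S$. By (2), $H$ is the union of the homogeneous sets
$$H_i=\{x\in H: F(x,y)=i\text{ for all }y\in H\text{ with }x\subset y\},\qquad i=1,\dots,k.$$
One of these is cofinal. Otherwise, choose for each $i$ a set $s_i$ included in no member of $H_i$; then $s_1\cup\dots\cup s_k$ is included in no member of $H$. Theorem 1 therefore follows from the second of the next two lemmas.

**Lemma 2.3.** *Let $H$ be admissible, with $\delta=\bigcup H<\omega_1$. For every $s$ there are $b\supseteq s\cup\{\delta\}$ and $y\sqsupset b^*$ such that*
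$$F(x,y)=F(x,z)\quad\text{whenever }x,z\in H,\ x\subset y\text{ and }x\subset z. \tag{$*$}$$

**Lemma 2.4.** *An admissible family $H$ with $\delta=\bigcup H<\omega_1$ is not maximal.*

*Proof of Lemma 2.3.* If $H$ is empty, take $b=s\cup\{\delta\}$ and any $y\sqsupset b^*$. Otherwise choose $x_0\subset e$ in $H$ with $s\cap\delta\subseteq x_0$, and let $a$ be a base of $e$. Then
$$s\cap\delta\subseteq a\sqsubseteq a^*\sqsubset e\subseteq\delta .$$
Put $b=a^*\cup s\cup\{\delta\}$. We have $b\cap\delta=a^*$, so $a^*\sqsubseteq b\sqsubseteq b^*$. Lemma 2.1, applied to $a$ with $c=b^*$, gives $y\sqsupset b^*$ such that $F(x,y)=F(x,e)$ for all $x\subseteq a$.

Let $x$ and $z$ be as in $(*)$. Since $\delta\in b\sqsubseteq y$,
$$x\subseteq y\cap\delta=b\cap\delta=a^*\subset e .$$
As $a$ is a base of $e$, it follows that $x\subseteq a$. Hence $F(x,y)=F(x,e)$, and this equals $F(x,z)$ by (2). ∎

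*Proof of Lemma 2.4.* For each $s$ choose $b(s)$ and $y(s)$ as in Lemma 2.3. Closing off in $\omega$ steps, find a countable limit ordinal $\gamma>\delta$ such that $y(s)\subseteq\gamma$ for all finite $s\subseteq\gamma$. Enumerate $\gamma$ as $\{\xi_n:n<\omega\}$ and define
$$s_0=\{\xi_0\},\qquad b_n=b(s_n),\qquad y_n=y(s_n),\qquad s_{n+1}=y_n\cup\{\xi_{n+1}\}.$$
Then $b_0\subset y_0\subseteq b_1\subset y_1\subseteq\cdots$, and the union of this chain is $\gamma$. By Ramsey's Theorem there is an infinite $I\subseteq\omega$ such that $F(y_m,y_n)$ is the same for all $m<n$ in $I$. Let
$$H'=H\cup\{y_n:n\in I\}.$$
Each $y_n$ contains $\delta$, so it is included in no member of $H$. In particular $H'\ne H$. We check that $H'$ is admissible.

(1) $H'$ is a cofinal subset of $[\gamma]^{<\omega}$, because $I$ is infinite.

(2) If $x=y_m$, its proper supersets in $H'$ are the $y_n$ with $m<n\in I$, and these all give the same color. If $x\in H$, fix $z\in H$ with $x\subset z$. Then $F(x,y)=F(x,z)$ for every $y\in H'$ with $x\subset y$: use (2) for $H$ if $y\in H$, and $(*)$ otherwise.

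(3) Members of $H$ have acquired no new subsets, so they keep their bases. For $n\in I$, the set $b_n$ is a base of $y_n$. Indeed $b_n^*\sqsubset y_n$, every $y_m$ with $m<n$ is included in $b_n$, and every $x\in H$ with $x\subset y_n$ is included in $y_n\cap\delta=b_n\cap\delta$. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 4

Extend the coloring arbitrarily to all comparable pairs from $S$. In the definition of $T(c)$, let $y$ range over $X$ only. The proof of Lemma 2.1 then gives sets $b^*$ for which that lemma holds with both $e$ and $y$ restricted to $X$.

Now require admissible families to be subsets of $X$, and require $y\in X$ in Lemma 2.3. When $H$ is nonempty, the proof of Lemma 2.3 already gives this, since $e\in H\subseteq X$. When $H$ is empty, choose $b\supseteq s\cup\{\delta\}$ above which $X$ is dense. Then choose $y\in X$ end-extending some proper end-extension of $b^*$. The rest of Section 2 applies unchanged. ∎

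In particular, for any family $X$ as in Laver's theorem there is a finite set $s$ such that $X$ is dense above no superset of $s$.

## 4. Open problems

The following questions from [2] are not settled by this argument.

1. Does Theorem 1 hold in ZFC when $|A|=\aleph_2$? The proof of Lemma 2.4 needs a cofinal chain in $[\gamma]^{<\omega}$, which exists only for countable $\gamma$.
2. Does Theorem 1 hold in ZFC for colorings of triples $x\subset y\subset z$?
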